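\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{\bf Suppression of Four-Wave Mixing Noise in a Raman Gradient Echo Memory by Orienting the Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four-wave mixing adds noise to light stored in three-level atomic ensembles. In this paper we solve the linear quantum model of a Raman gradient echo memory with four-wave mixing exactly, for a finite cell with arbitrary optical depth and phase mismatch. A phase-matched memory has a noise floor even when its transmission spectrum shows no gain. With a phase mismatch, the noise depends on the sign of the frequency gradient used for writing. For one sign it grows exponentially with optical depth. For the other it falls exponentially, down to an edge term that vanishes at large mismatch, while the efficiency approaches unity. We prove that this holds for every mode inside the memory's band and time window, with an error that is independent of the number of stored modes. No cavity, Stokes absorber or selection rule is needed.
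\end{abstract}

\section{Introduction}

Quantum repeaters and photonic processors need memories that return light with high efficiency and without extra photons. Ensemble protocols developed for this purpose include electromagnetically induced transparency (EIT) \cite{eit}, Raman absorption \cite{raman} and the gradient echo memory (GEM) \cite{gem}. The three-level version, $\Lambda$-GEM, has reached 87\% efficiency with little added noise \cite{eff,cho}. It has also stored heralded single photons while being held continuously in its writing mode \cite{leung}.

In a $\Lambda$ system the coupling field can also scatter from the populated ground state, creating Stokes photons and spin excitations in pairs. Retrieval of these excitations is four-wave mixing (FWM) noise. In EIT it grows exponentially at high optical depth (OD) \cite{lauk}, and its effect on cavity memories was recently analysed in Ref.~\cite{ji}. The unwanted coupling can be avoided by selection rules \cite{selection} or by a ladder of excited states \cite{ladder}, at the price of restricting the level scheme. Where the coupling is present, it has been countered with cavities \cite{cavity}, absorption of the Stokes field \cite{romanov,thomas} and phase mismatch \cite{mismatch}.

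For $\Lambda$-GEM, Hosseini \emph{et al.} \cite{source} studied FWM through semiclassical numerical calculations and transmission measurements. They found that gain is suppressed inside the broadened Raman line, and took this as the region of noiseless operation. They did not calculate the noise of the echo. Analytic solutions of GEM have been obtained \cite{longdell,hush,zhang}, but those known to us omit the Stokes field.

In this paper we derive the exact input--output relation of $\Lambda$-GEM with the Stokes field included. We then show that the noise is governed by the relative sign of the writing gradient and the phase mismatch. A Stokes absorber, or a mismatch of the wrong sign, must be strengthened in proportion to the number of stored modes. With the right sign, a fixed mismatch suffices for any number of modes. The mechanism is related to the one-way reflection of spatial Kramers--Kronig media \cite{kk}, and our equations are of the Landau--Zener--Coulomb type \cite{lzc}. To our knowledge its use against memory noise, and the bounds below, are new. All results are analytic.

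\section{Light storage in the presence of FWM}

Consider a uniform cell, $0<z<L$, with all atoms in one ground state. We assume weak probe and Stokes fields, a constant coupling field and large one-photon detunings, as in Ref.~\cite{source}. After the excited state is eliminated, the Heisenberg equations in the co-moving frame are
\begin{equation}
\begin{aligned}
\partial_t S&=-i\eta(t)zS+i\kappa_1a+i\kappa_2b,\\
\partial_z a&=i\kappa_1S,\qquad \partial_z b=iKb-i\kappa_2S .
\end{aligned}
\label{model}
\end{equation}
Here $S$ is the spin wave, $a$ is the probe, and $b=e^{iKz}c^\dagger$, where $c$ is the Stokes field. They are normalized by $[S(z),S^\dagger(z')]=\delta(z-z')$ and $[a(t),a^\dagger(t')]=[c(t),c^\dagger(t')]=\delta(t-t')$. The constants $\kappa_1$ and $\kappa_2$ are the wanted and unwanted Raman couplings. The mismatch $K=2k_c-k_p-k_s$ is formed from the longitudinal wave numbers of the three fields, including their background refractive indices. Ground-state decay is added in Section~\ref{decay}.

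The gradient is $\eta(t)=\eta$ during writing, $-T<t<0$, and $-\eta$ during reading, $t>0$. Complex conjugation, with $S\to-S^*$, maps $(\eta,K)$ to $(-\eta,-K)$. Only the sign of $\eta K$ therefore matters, and we take $\eta>0$ with $K$ of either sign. We define
\begin{equation}
\beta_j=\frac{\kappa_j^2}{\eta},\quad \beta=\beta_1-\beta_2,\quad r=\frac{\kappa_2}{\kappa_1},\quad
\epsilon=e^{-2\pi\beta_1},\quad G=e^{2\pi\beta_2}.
\end{equation}
The OD of the broadened line is $2\pi\beta_1$. We assume $0<r<1$, as is usual when the unwanted transition is further detuned. It will be convenient to write $v=(a,b)^\top$, $\lambda=(\sqrt{\beta_1},\sqrt{\beta_2})^\top$, $J=\mathrm{diag}(1,-1)$ and $P=\mathrm{diag}(0,1)$. The c-number solutions of Eqs.~(\ref{model}) obey
\begin{equation}
\partial_t|S|^2+\partial_z(v^\dagger Jv)=0 .
\label{cons}
\end{equation}

Let $u(t)$ be a normalized mode of the echo. The operator $\int u^*(t)a(L,t)\,dt$ is a linear combination of the probe input, the initial spin wave and the Stokes input $c^\dagger(0,t)$. The \emph{efficiency} $E$ is the squared norm of the coefficient of the probe input during writing. The \emph{noise} $n$ is the squared norm of the coefficient of $c^\dagger(0,t)$. If the corresponding probe mode contains $\bar n$ photons and all other inputs are in vacuum, the echo mode contains $E\bar n+n$ photons. Without FWM, $E=(1-\epsilon)^2$ in a long cell \cite{longdell}.

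\section{Polaritonic description of the noise}
\label{polariton}

We first take the medium to be unbounded, which displays the mechanism. The finite-cell proofs that follow do not rely on this section. Taking the spatial Fourier transform and eliminating the fields extends the polariton equation of Refs.~\cite{source,pol} to
\begin{equation}
\Big(\partial_t-\eta(t)\partial_k-\frac{i\kappa_1^2}{k}+\frac{i\kappa_2^2}{k-K}\Big)\hat S=\text{input terms}.
\end{equation}
Each spin wave moves with $\dot k=-\eta(t)$. Crossing $k=0$ acts as a beamsplitter that leaves a fraction $\epsilon$ of the excitation in the atoms \cite{longdell}. Crossing $k=K$ acts as an amplifier.

To compare with absorptive methods, let the Stokes amplitude be damped at a rate $\alpha$ per unit length, so that $K\to K+i\alpha$. The occupation $N$ of a spin wave then obeys
\[
\dot N=\frac{2\kappa_2^2\alpha}{\alpha^2+(k-K)^2}\,(N+1).
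\]
A complete passage multiplies $N+1$ by $G$, the familiar gain of a parametric process in a gradient \cite{rosenbluth}. A wave that reaches $k=0$ during writing thus carries an occupation $N_0\le G-1$, of which $\epsilon N_0$ remains. If it is recalled at time $t$, it travels to $k=-\eta t$ and back. The echo noise is then
\begin{equation}
n=(1-\epsilon)\left[(1+\epsilon N_0)e^{4\beta_2\Theta}-1\right],\qquad
\Theta=\arctan\frac{K+\eta t}{\alpha}-\arctan\frac K\alpha .
\label{long}
\end{equation}
The number of modes stored within a time $t$ is $M=\eta Lt/2\pi$. There are three cases to consider.

\begin{itemize}
\item With an absorber and $K=0$, we have $\Theta=\arctan(2\pi M/\alpha L)$. Keeping the noise below a level $n_0\ll\beta_2$ at high efficiency requires $\alpha L\gtrsim8\pi\beta_2M/n_0$.
\item With $K<0$ and $\alpha\to0$, the stored signal meets the amplifier twice as soon as $2\pi M>|K|L$. The noise is then $(1-\epsilon)(G^2-1)$.
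\item With $K>0$ and $\alpha\to0$, the signal never meets the amplifier, and $n=\epsilon(1-\epsilon)(G-1)$ for every $M$.
\end{itemize}

In the last case, noise created during writing drifts to $k=0$ and is radiated away by the same interaction that stores the signal. Noise created during reading drifts away from $k=0$. In a real cell, however, $k$ is not sharply defined, and the faces of the cell mix the probe and Stokes fields. We now account for these effects.

\section{Solution for a finite cell}

\subsection{Stationary fields}

During writing, a component varying as $e^{-i\eta\zeta t}$ is resonant at $z=\zeta$. With $x=z-\zeta$, Eqs.~(\ref{model}) become
\begin{equation}
S=\frac{\lambda^\top v}{\sqrt\eta\,x},\qquad
\frac{dv}{dx}=i\Big(KP+\frac Qx\Big)v,\qquad Q=J\lambda\lambda^\top .
\label{ode}
\end{equation}
Causality requires real $x$ to be approached from $\mathrm{Im}\,x<0$. We note that $Q^2=\beta Q$ and $\lambda^\top Q=\beta\lambda^\top$.

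Suppose $K\ne0$, and let $\psi(k)=k^{-i\beta_1}(k-K)^{i\beta_2}$, with both arguments in $[-\pi,0]$. Put $k_1=0$ and $k_2=K$. Let $m_j(k)$ be a constant multiple of $\psi(k)$ for $k<k_j$, and zero for $k>k_j$. We define a matrix $\Phi$ with columns
\begin{equation}
\Phi_j(x)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{k_j}m_j(k)
\begin{pmatrix}\sqrt{\beta_1}/k\\-\sqrt{\beta_2}/(k-K)\end{pmatrix}e^{ikx}\,dk .
\label{Phi}
\end{equation}
The path passes below any branch point on its way. The endpoint singularity is regularized by analytic continuation in $\beta_j$, or equivalently by a Hankel loop.

To check that this solves Eq.~(\ref{ode}), put $s_j(x)=(2\pi)^{-1/2}\int m_je^{ikx}dk$. Differentiation gives $\Phi_j'-iKP\Phi_j=iJ\lambda s_j$. Since $i\psi'=[\beta_1/k-\beta_2/(k-K)]\psi$, integration by parts gives $\lambda^\top\Phi_j=xs_j$, as required. Hence the row vector $m=(m_1,m_2)$ is the Fourier transform of $s=\lambda^\top\Phi/x$.

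For $x\to-\infty$ we rotate each path to the ray $k=k_j-iy$, $y>0$, and apply Watson's lemma. The constants in $m_j$ can then be chosen so that
\begin{equation}
\Phi(x)=D(x)+O(|Kx|^{-1}),\qquad D(x)=\mathrm{diag}\big(|Kx|^{i\beta_1},\,e^{iKx}|Kx|^{-i\beta_2}\big).
\label{asym}
\end{equation}
The leading diagonal terms are gamma integrals. Using $|\Gamma(i\beta_j)|^2=\pi/(\beta_j\sinh\pi\beta_j)$, their squared moduli are $|m_1(0^-)|^2/(1-\epsilon)$ and $|m_2(K^-)|^2/(G-1)$, and both must equal one. As $k$ decreases, $|\psi|^2$ is multiplied by $\epsilon$ at $k=0$ and by $G$ at $k=K$. Consequently, for $k<\min(0,K)$,
\begin{equation}
\big(|m_1|^2,|m_2|^2\big)=
\begin{cases}\big(1-\epsilon,\ \epsilon(G-1)\big),&K>0,\\[2pt]
\big((1-\epsilon)G,\ G-1\big),&K<0.\end{cases}
\label{moduli}
\end{equation}

For $x>0$ we write $\Phi=\Phi^+W$, where $\Phi^+$ is the solution asymptotic to $D$ at $+\infty$ and $W$ is constant. To follow $x$ through the lower half-plane, the ray must swing through the left to point upwards. The ray from the leftmost branch point does so without meeting the other one, and its column keeps the same asymptotic form. This form is $(-x)^{i\beta_1}(1,0)^\top$ for $K>0$ and $e^{iKx}(-x)^{-i\beta_2}(0,1)^\top$ for $K<0$, up to constants. Together with $\det\Phi\propto e^{iKx}(-x)^{i\beta}$, this gives
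\begin{equation}
W_{11}=\sqrt\epsilon,\qquad W_{22}=\sqrt G,\qquad
W_{21}=0\ \ (K>0),\qquad W_{12}=0\ \ (K<0).
\label{W}
\end{equation}

We also need $\Phi$ and $\Phi^{-1}$ to be bounded. Near $x=0$, the Frobenius method expresses $\Phi$ as an invertible analytic matrix, times $(-x)^{iQ}$, times a constant matrix. The matrices
\begin{equation}
(-x)^{\pm iQ}=1+\frac Q\beta\left[(-x)^{\pm i\beta}-1\right]
\label{power}
\end{equation}
are bounded, and so is $D$ at infinity. Moreover, $\Phi$ depends on $x$ only through $Kx$. Thus $\|\Phi^{\pm1}\|\le C$ on the real axis and in the strip $-1\le|K|\,\mathrm{Im}\,x\le0$. Throughout, $C$ denotes a constant that depends only on $\beta_1$ and $\beta_2$.

\subsection{Mixing at the cell faces}

Equation~(\ref{ode}) conserves $v^\dagger Jv$ on each real half-line. The matrices $\Phi(x)$ for $x<0$ and $\Phi^+(x)$ for $x>0$ therefore satisfy $U^\dagger JU=J$. For any such matrix there is a $\mu\ge0$ for which the diagonal entries have modulus $\cosh\mu$, the off-diagonal entries have modulus $\sinh\mu$, and $\|U\|=e^\mu$. The inverse has the same $\mu$.

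To bound $\mu$, we use the Pauli matrix $\sigma_x$ and note that $e^{\theta\sigma_x}$ diagonalizes $KP+Q/x$, with real eigenvalues, when
\begin{equation}
\tanh2\theta=\frac{2\sqrt{\beta_1\beta_2}}{Kx-\beta_1-\beta_2}.
\label{theta}
\end{equation}
Choose a distance $\ell$ with $|K|\ell>(\sqrt{\beta_1}+\sqrt{\beta_2})^2$. On each half-line $|x|\ge\ell$, the angle $\theta$ is real and tends monotonically to zero. The matrix $V=e^{-\theta\sigma_x}U$ obeys $V'=(i\Lambda-\theta'\sigma_x)V$, with $\Lambda$ real and diagonal. Integrating from infinity, where $V$ is unitary, gives $\|V\|\le e^{|\theta|}$. Hence $\mu\le2|\theta|$, and
\begin{equation}
\tanh\mu\le\xi\equiv\frac{2\sqrt{\beta_1\beta_2}}{|K|\ell-\beta_1-\beta_2}<1\qquad(|x|\ge\ell).
\label{xi}
\end{equation}

Equation~(\ref{theta}) also gives a spatial picture. The eigenvalues are complex, and FWM is locally phase matched, only where $Kx$ lies between $(\sqrt{\beta_1}-\sqrt{\beta_2})^2$ and $(\sqrt{\beta_1}+\sqrt{\beta_2})^2$. For $K>0$ this region lies behind the layer that absorbs the probe.

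\subsection{Storage and retrieval}

We label each frequency by the position at which it is resonant. With $\hat f(k)=(2\pi)^{-1/2}\int f(\zeta)e^{-ik\zeta}d\zeta$, the writing input, reading input and output are represented by two-component functions $f$, $f_r$ and $h$:
\[
v(0,t<0)=\sqrt\eta\,\hat f(\eta t),\quad v(0,t>0)=\sqrt\eta\,\hat f_r(-\eta t),\quad v(L,t>0)=\sqrt\eta\,\hat h(-\eta t).
\]
The transforms vanish outside the corresponding time windows. From now on, $m$ acts as an operator by multiplication in $k$, and $\chi$ is multiplication by the indicator function of $[0,L]$. We omit the contribution of the initial spin wave, which enters neither $E$ nor $n$.

During writing, each input component propagates as $\Phi(z-\zeta)X(\zeta)f(\zeta)$, where $X(\zeta)=\Phi(-\zeta)^{-1}$. By Eq.~(\ref{ode}), the stored spin wave is
\[
S(z,0)=\frac1{\sqrt{2\pi}}\int s(z-\zeta)X(\zeta)f(\zeta)\,d\zeta=(mXf)(z),\qquad 0<z<L .
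\]
During reading we take the Laplace transform $\tilde v=\int_0^\infty e^{-i\eta\zeta t}v\,dt$, with $\mathrm{Im}\,\zeta<0$. Now setting $x=\zeta-z$, we find
\[
\partial_z\tilde v=i\Big(KP+\frac Qx\Big)\tilde v+\frac{J\lambda\,S(z,0)}{\sqrt\eta\,x}.
\]
Since $J(KP+Q/x)$ is symmetric, $J\Phi(\zeta-z)^{-\top}$ solves the homogeneous equation. Variation of constants gives
\[
\tilde v(L)=Y(\zeta)\Big[\Phi(\zeta)^\top J\tilde v(0)+\frac1{\sqrt\eta}\int_0^Ls(\zeta-z)^\top S(z,0)\,dz\Big],
\]
where $Y(\zeta)=J\Phi(\zeta-L)^{-\top}$. The boundedness of $m$ and $\Phi^{\pm1}$ allows both transforms to be taken to the real axis in $L^2$. We arrive at the exact input--output relation
\begin{equation}
\boxed{\,h=Y\,m^\top\chi\,m\,X\,f+R\,f_r\,},\qquad R(z)=J\left[\Phi(z)\Phi(z-L)^{-1}\right]^\top J .
\label{exact}
\end{equation}
It holds at all times and for any OD and cell length.

Let the echo mode be $u(t)=\sqrt\eta\,\hat\phi(-\eta t)$, and put $e_1=(1,0)^\top$. The coefficients of the writing inputs are the two components of
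\begin{equation}
F=X^\dagger m^\dagger\chi\,m^*\,Y^\dagger e_1\phi ,
\label{F}
\end{equation}
where $m^*$ is the complex-conjugate row vector. Therefore
\begin{equation}
E=\|F_1\|^2_{(-\eta T,0)},\qquad n=\|F_2\|^2_{(-\eta T,0)}+\|R_{12}^*\phi\|^2_{(-\infty,0)},
\label{En}
\end{equation}
where the subscripts give the range of $k$ included in each norm. The noise is largest for $T=\infty$, which describes a memory left in its writing mode.

\section{Efficiency and noise of the echo}

\subsection{Long storage times}

Take $T=\infty$ and delay the echo mode by $\tau$, so that $\phi\to e^{-i\eta\tau z}\phi$. This shifts $k$ by $-\eta\tau$ and commutes with functions of $z$. As $k\to-\infty$, the vector $m(k)|k|^{i\beta}$ tends to a constant $m_\infty$, whose moduli are given by Eq.~(\ref{moduli}). By dominated convergence, as $\tau\to\infty$ each $m$ in Eq.~(\ref{F}) may be replaced by $m_\infty$ times an overall phase. The efficiency and noise then become averages, with weight $|\phi(z)|^2$, of functions that for $0<z<L$ are
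\begin{equation}
E(z)=|w_1(L-z)\,w_1(z)|^2,\qquad n(z)=|w_1(L-z)\,w_2(z)|^2+|R_{12}(z)|^2,
\label{spectral}
\end{equation}
where $w(x)=m_\infty\Phi(-x)^{-1}$.

The same limit determines the remaining entry of $W$. We integrate Eq.~(\ref{cons}) over the writing stage, for an input in the distant past, and equate the stored excitation to the net incoming flux. This gives $J-W^\dagger JW=m_\infty^\dagger m_\infty$. By Eqs.~(\ref{moduli}) and (\ref{W}), the nonzero off-diagonal entry of $W$ has squared modulus $(1-\epsilon)(G-1)$ for either sign of $K$.

\subsection{Phase-matched operation}

For $K=0$ we may take $\Phi=(-x)^{iQ}$, so that $s=\lambda^\top(-x)^{i\beta}/x$. The same gamma integral as before gives $m\propto\lambda^\top|k|^{-i\beta}$ for $k<0$, with $|m_j|^2=(1-\epsilon G)\beta_j/\beta$. Because $\lambda^\top$ is a left eigenvector of $Q$, we have $|w_j|=|m_j|$. Equations~(\ref{power}) and (\ref{spectral}) yield
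\begin{equation}
E=\frac{(1-\epsilon G)^2}{(1-r^2)^2},\qquad
n=\frac{r^2}{(1-r^2)^2}\left[(1-\epsilon G)^2+\Big|1-\sqrt{\epsilon G}\Big(\frac z{L-z}\Big)^{i\beta}\Big|^2\right].
\label{matched}
\end{equation}
At large OD the noise tends to $2r^2/(1-r^2)^2$. In the same limit, the stationary probe transmission $|[\Phi(L-z)\Phi(-z)^{-1}]_{11}|^2$ tends to $r^4/(1-r^2)^2$, which is far smaller when $r\ll1$. A deep absorption line with no visible gain therefore does not guarantee a noiseless echo.

\subsection{Orientation of the gradient}

We now consider the band $\ell\le z\le L-\ell$, where Eq.~(\ref{xi}) applies at both faces. Here
\[
|R_{12}|=\big|[\Phi^+(z)\,W\,\Phi(z-L)^{-1}]_{21}\big| .
\]
For $K<0$ and $\xi\to0$, we have $|w_j|\to|m_{\infty,j}|$ and $|R_{12}|\to|W_{21}|$. Thus
\begin{equation}
E\to(1-\epsilon)^2G^2,\qquad n\to(1-\epsilon)(G^2-1).
\label{wrong}
\end{equation}
At long storage times, a mismatch of this sign gives noise that grows exponentially with OD, however large the mismatch is.

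For $K>0$, write $p=\sqrt{1-\epsilon}$ and $q=\sqrt{\epsilon(G-1)}<p$. Equations~(\ref{moduli}) and (\ref{xi}) give
\[
p-\xi q\le|w_1|\le\frac{p+\xi q}{\sqrt{1-\xi^2}},\qquad |w_2|\le\frac{q+\xi p}{\sqrt{1-\xi^2}} .
\]
Since $W_{21}=0$ and $|W_{12}|\le\sqrt G$, the three remaining terms of $R_{12}$ satisfy
\begin{equation}
|R_{12}|\le\frac{\sqrt\epsilon\,\xi+\sqrt G\,\xi^2+\sqrt G\,\xi}{1-\xi^2}\le\frac{(\sqrt\epsilon+\sqrt G)\,\xi}{1-\xi}.
\label{R}
\end{equation}
Across the whole band we therefore have
\begin{equation}
\boxed{\begin{gathered}
(p-\xi q)^4\le E\le\frac{(p+\xi q)^4}{(1-\xi^2)^2},\\
n\le\left[\frac{(p+\xi q)(q+\xi p)}{1-\xi^2}\right]^2+\left[\frac{(\sqrt\epsilon+\sqrt G)\,\xi}{1-\xi}\right]^2 .
\end{gathered}}
\label{main}
\end{equation}
As $\xi\to0$, the efficiency returns to its FWM-free value and the noise tends to
\begin{equation}
p^2q^2=\epsilon(1-\epsilon)(G-1)<e^{-2\pi(1-r^2)\beta_1}.
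\end{equation}
If the mismatch is the limited resource, we can choose $\beta_1=\pi^{-1}\ln(K\ell)$. Then $\epsilon=(K\ell)^{-2}$ and $G=(K\ell)^{2r^2}$, and Eq.~(\ref{main}) gives
\begin{equation}
|1-E|+n=O\big((K\ell)^{-2(1-r^2)}\ln^2K\ell\big)\qquad(K\ell\to\infty).
\end{equation}

\subsection{Arbitrary modes and storage times}

Equation~(\ref{main}) refers to long delays. We now prove an estimate that is uniform in the delay, the writing time and the pulse shape. Let $K>0$ and $0<\ell<L/2$. Let $u$ be any normalized mode supported in $\tau\le t\le T-\tau$, and let $\nu$ be the norm of the part of $\phi$ outside $[\ell,L-\ell]$. We claim that
\begin{equation}
\boxed{\ \big|\sqrt E-p^2\big|+\big|\sqrt n-pq\big|\le C\delta,\qquad
\delta=\frac1{K\ell}+\frac1{\eta\tau\ell}+\nu\ }
\label{uniform}
\end{equation}
where $C$ again depends only on $\beta_1$ and $\beta_2$.

Choose a smooth cutoff $Z(z)$, with values in $[0,1]$, that equals one on $[\ell,L-\ell]$ and falls to zero within a further distance $\ell/2$. Similarly, choose $H(k)$ to equal one on $[-\eta(T-\tau),-\eta\tau]$ and to fall to zero within $\eta\tau/2$. The edges of both are rescaled copies of one fixed profile.

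Write $H(k)=\int\tilde H(y)e^{iky}dy$. The operator $e^{iky}$ is a translation by $y$, and $H'$ consists of two bumps of width $\eta\tau/2$. For a bounded function $A(z)$ with Lipschitz constant $\mathrm{Lip}\,A$, it follows that
\begin{equation}
\|[A(z),H(k)]\|\le\mathrm{Lip}\,A\int|y\tilde H(y)|\,dy\le\frac{C\,\mathrm{Lip}\,A}{\eta\tau}.
\label{comm}
\end{equation}
This bound is independent of $T$. Exchanging $z$ and $k$ gives $\|[B(k),Z(z)]\|\le C\,\mathrm{Lip}\,B/\ell$.

We use $\approx$ for equality up to an error of norm $C\delta$. We call a function $\varphi$ of norm at most $C$ \emph{localized} if $Z\varphi\approx\varphi\approx H\varphi$. Suppose that $|A|\le C$, and that $|A'|\le C/\ell$ on the support of $Z$. Then $A\varphi$ is also localized. Indeed, $A$ commutes with $Z$, while Eq.~(\ref{comm}) applied to $AZ$ gives
\[
HA\varphi\approx HAZ\varphi\approx AZH\varphi\approx A\varphi .
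\]
In the same way, localization is preserved by any $B(k)$ with $|B|\le C$ and with $|B'|\le C/(\eta\tau)$ on the support of $H$.

The spectrum $\phi$ is localized by assumption. We apply the factors of Eq.~(\ref{F}) from right to left.

\begin{enumerate}
\item By Eq.~(\ref{asym}), $Y^\dagger e_1\phi\approx e_1\phi_1$, where $\phi_1=|K(L-z)|^{i\beta_1}\phi$. This phase factor has derivative at most $2\beta_1/\ell$ on the support of $Z$, so $\phi_1$ is localized.
\item For $k<0<K$ we have $|m_j'|\le(\beta_1+\beta_2)|m_j|/|k|$. Hence $m_1^*\phi_1$ is localized.
\item Since $\chi Z=Z$, the factor $\chi$ acts on a localized function as the identity, up to an error $C\delta$. Applying $m^\dagger$ then gives the localized components $m_j^*m_1^*\phi_1$.
\item By Eq.~(\ref{asym}), $X^\dagger$ may be replaced by $D(-z)$, which is diagonal and unitary. Its first entry preserves localization, as in step 1.
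\end{enumerate}

All the operators are bounded by $C$, so the errors add up to at most $C\delta$. On the support of $H$, Eq.~(\ref{moduli}) gives $|m_1|=p$ and $|m_2|=q$. Thus $\|F_1\|\approx p^2$ and $\|F_2\|\approx pq$.

It remains to restrict these norms to the writing window. This changes $\|F_1\|$ by at most $C\delta$, because $F_1$ is localized. The second entry of $D(-z)$ is a slowly varying phase times $e^{-iKz}$, so $F_2$ is a localized function shifted in $k$ by $-K$. If $K\le\eta\tau/2$, or if $T=\infty$, it stays inside the window. Otherwise some of it may fall before the coupling field is turned on, and the restriction can only lower the noise.

Finally, $\|R_{12}\phi\|\le C\delta$, by Eq.~(\ref{R}) inside the band and by boundedness outside it. (If $K\ell$ is too small for $\xi\le1/2$, boundedness alone suffices.) We have thus proved Eq.~(\ref{uniform}) when $K\le\eta\tau/2$ or $T=\infty$. For all $K>0$ and all $T$ we have proved its one-sided form,
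\begin{equation}
\boxed{\ \big|\sqrt E-p^2\big|\le C\delta,\qquad \sqrt n\le pq+C\delta\ }
\label{onesided}
\end{equation}
which is the only form used below.

For fixed $\nu>0$, the admissible modes contain a subspace whose dimension grows as $\eta(L-2\ell)T/2\pi$ \cite{landau}. Given any $r<1$ and any tolerance, we can first choose $\beta_1$ large and then make $\delta$ small. Neither choice involves $T$. Within the model, a fixed cell with a fixed mismatch therefore stores arbitrarily many modes, each with $|1-E|$ and $n$ below that tolerance.

\subsection{Ground-state decoherence}
\label{decay}

Let us add $-\gamma_0S$ to Eqs.~(\ref{model}), together with a vacuum Langevin force. This force contains only annihilation operators and adds no photons. The response at time $t$ to an input at time $t'<t$ is multiplied by
\[
e^{-\gamma_0(t-t')}=\int\rho(\omega)e^{i\omega(t-t')}d\omega,\qquad \rho(\omega)=\frac{\gamma_0/\pi}{\omega^2+\gamma_0^2}.
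\]
By the triangle inequality, $\sqrt n$ is at most the $\rho$-average of the undamped $\sqrt n$ over the modes $ue^{-i\omega t}$. For $|\omega|\le\eta\ell/2$ we use Eq.~(\ref{onesided}) with $\ell$ replaced by $\ell/2$. The other frequencies have total weight at most $4\gamma_0/(\pi\eta\ell)$, and for them $n\le C$. Decay lowers the efficiency, but the noise still obeys
\begin{equation}
\sqrt n\le pq+C\Big(\delta+\frac{\gamma_0}{\eta\ell}\Big).
\end{equation}

\section{Implementation in atomic vapor}

Choosing the orientation only requires exchanging the writing and reading gradients. A mismatch can be introduced by crossing the beams at a small angle $\vartheta$, which contributes about $k_c\vartheta^2$. It also arises from dispersion in a collinear geometry. With one-photon detuning $\Delta$, optical decay rate $\gamma$ and resonant depth $d$, the probe index alone contributes $d\gamma/|\Delta|$ to $|K|L$. The other two indices partly offset this. For $d\approx3\times10^4$, as in Ref.~\cite{thomas}, and $|\Delta|=300\gamma$, the probe contribution is about 100.

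As an example, take $r=0.15$, $\beta_1=1$, $KL=100$ and $\ell=L/4$. Then $\epsilon=1.87\times10^{-3}$, $G=1.152$ and $\xi=0.0125$. Over the central half of the line, Eq.~(\ref{main}) gives
\[
0.995<E<0.998,\qquad n<1.1\times10^{-3}.
\]
With the same couplings, a phase-matched memory has $n>0.044$ by Eq.~(\ref{matched}). For the opposite orientation, the large-mismatch value in Eq.~(\ref{wrong}) is $n=0.33$. Comparing the two orientations at $\eta t\gg|K|$ would be a direct test of the theory.

These results concern collective FWM in a one-dimensional, far-detuned model. They do not include atomic motion, imperfect optical pumping or single-atom scattering into other directions. For equal dipole moments, we estimate that the last process adds about $8\pi\beta_2M/d$ photons per mode when the coupling field is left on. It is not removed by orienting the gradient or by absorbing the Stokes field. By Eq.~(\ref{long}), an absorber must have $\alpha L$ comparable to the full resonant depth to bring FWM down to this level. The oriented gradient does not need the Stokes field to be near any resonance.

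\section{Summary}

We have obtained the exact quantum input--output relation of a finite $\Lambda$-GEM with four-wave mixing. At large OD, a phase-matched memory adds $2r^2/(1-r^2)^2$ photons per mode, although its Raman line shows no gain when $r$ is small. When the writing gradient has the same sign as the phase mismatch, the memory radiates away most of its own noise before retrieval. The remaining noise is exponentially small in the OD, apart from edge terms that we have bounded independently of the number of modes.

\end{document}
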